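\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\MSD}{\textsf{MSD}}
\newcommand{\MSR}{\textsf{MSR}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\poly}{poly}

\title{Faster Approximation Schemes and W[1]-Hardness\\ for Min-Sum Diameters Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Min-Sum Diameters problem (\MSD) asks to split an $n$-point metric space into at most $k$ clusters of least total diameter. Grandoni, Gupta and Yadav gave a randomized $(1+\eps)$-approximation in time $(O(1/\eps))^k n^{O(1)}$, which also works under any mergeable constraint. They asked whether the exact problem is fixed-parameter tractable in $k$.

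We give a deterministic scheme whose time is $2^{O(k)}(1/\eps)^{\delta k}n^{O(1)}$ for any fixed $\delta>0$, or alternatively $k^{O(k)}(n/\eps)^{O(\sqrt k)}$. These are two points on a trade-off in which the exponents of $1/\eps$ and $n$ have product $O(k)$. The scheme handles every mergeable constraint, and we prove unconditionally that this product is optimal when the constraint is accessed through feasibility tests. Finally, we answer their question by showing that exact \MSD\ is W[1]-hard, even without constraints.
\end{abstract}

\section{Introduction}

We study how fast min-sum diameters clustering can be solved, exactly or approximately, when the number of clusters is small. The input is a metric space $(X,d)$ on $n$ points and an integer $k\le n$. A solution partitions $X$ into at most $k$ \emph{clusters}. Two objectives are usually studied together:
\begin{itemize}
\item \emph{Min-Sum Diameters} (\MSD) charges each cluster $C$ its diameter $\max_{p,q\in C}d(p,q)$.
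\item \emph{Min-Sum Radii} (\MSR) charges it the radius of a smallest enclosing ball centered in $X$.
\end{itemize}
One may also require each cluster to belong to a given family of \emph{feasible} sets. Such a constraint is \emph{mergeable} if the union of two disjoint feasible sets is always feasible. Lower bounds on cluster sizes and several fairness conditions are of this kind~\cite{Carta}.

Grandoni, Gupta and Yadav~\cite{GGY} obtained the first FPT approximation schemes for both objectives in general metrics. For \MSR, their scheme has since been superseded by polynomial-time schemes~\cite{GGYptas,Feng}. This cannot happen for \MSD, where any ratio below $2$ is NP-hard~\cite{Doddi}. To our knowledge the bounds of~\cite{GGY} for \MSD\ are still the best known. They are randomized time $(O(1/\eps))^kn^{O(1)}$ and deterministic time $(O(k/\eps))^kn^{O(1)}$ for a $(1+\eps)$-approximation, and time $n^{k+O(1)}$ for an exact solution. Two questions arise: \emph{must the running time grow like $(1/\eps)^k$, and can $\eps$ be removed from it altogether?}

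\subsection{Our Results}

The answer to the first question is no.

\begin{theorem}[Approximation scheme]\label{thm:alg}
Let $0<\eps\le 1/2$ and let $t$ be an integer with $2\le t\le k$. A $(1+\eps)$-approximation for \MSD\ can be computed in deterministic time
\[
t^{O(k)}\cdot(1/\eps)^{O(k/t)}\cdot(2^tn)^{O(t)} .
\]
The same holds under any mergeable constraint that can be tested in polynomial time.
\end{theorem}

\begin{corollary}\label{cor:alg}
In the same setting, a $(1+\eps)$-approximation can be computed deterministically
\begin{enumerate}
\item[(a)] in time $2^{O(k)}(1/\eps)^{\delta k}n^{O(1)}$ for every fixed $\delta>0$, with hidden constants depending on $\delta$;
\item[(b)] in time $k^{O(k)}(n/\eps)^{O(\sqrt k)}$.
\end{enumerate}
\end{corollary}

Thus the exponent of $1/\eps$ in Theorems~1.2 and~1.3 of~\cite{GGY} drops by an arbitrary constant factor while $n$ keeps a constant exponent, and no randomness is needed. For integer distances bounded by a polynomial in $n$, part~(b) gives an exact algorithm in time $k^{O(k)}n^{O(\sqrt k)}$, in place of $n^{k+O(1)}$.

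The second question is the first open problem posed in~\cite{GGY}. Its answer is also no, unless $\mathrm{FPT}=\mathrm{W}[1]$.

\begin{theorem}[Exact problem]\label{thm:hard}
Unconstrained \MSD\ is $\mathrm{W}[1]$-hard parameterized by $k$. More precisely, a binary constraint satisfaction instance with $\nu$ variables, $m$ constraints and domain size $N$ reduces in polynomial time to an \MSD\ instance with $k=2\nu+2m+1$, with $O(k^2N)$ points, and with integer distances at most $N^{O(k)}$.
\end{theorem}

In particular, a scheme with running time $g(k)\poly(n,\log(1/\eps))$, for any computable $g$, would imply $\mathrm{FPT}=\mathrm{W}[1]$.

In Theorem~\ref{thm:alg} the exponents of $1/\eps$ and $n$ have product $O(k)$. Our algorithm, like that of~\cite{GGY}, uses the constraint only by testing sets for feasibility. For such algorithms the product cannot be improved.

\begin{theorem}[Optimal trade-off]\label{thm:lower}
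Fix $k$ and $\alpha,\beta\ge0$. Suppose a randomized algorithm finds, with probability at least $2/3$, a $(1+\eps)$-approximation for \MSD\ with $k$ clusters under every mergeable constraint. Suppose it accesses the constraint only through $O((1/\eps)^{\alpha}n^{\beta})$ feasibility tests, where the hidden constant may depend on $k$. Then $(2\alpha+1)(2\beta+1)\ge k/2$.
\end{theorem}

This bound needs no complexity assumption. It shows that the exponent $\sqrt k$ in Corollary~\ref{cor:alg}(b) has the right order under mergeable constraints. We do not know whether time $g(k)(n/\eps)^{O(1)}$ is attainable without constraints.

\subsection{Our Techniques}

\subsubsection{The Algorithm}
We start from the idea of~\cite{GGY}: project the points onto a line by their distance from one end of a diameter. Optimal clusters become intervals, and a threshold in a gap between the intervals splits no cluster.

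A gap of length $G$ at distance $r$ from an end of the line can be named with about $\log(r/G)$ bits. So a cut pays one bit for each scale between $G$ and $r$, and essentially only $\log(1/\eps)$ scales matter. If each scale is paid for $O(k/t)$ times along a branch of the recursion, enumerating the bits costs $(1/\eps)^{O(k/t)}$.

If a scale is paid for more often, then many clusters, each far larger than all the gaps together, are lined up in the projection. We then cut this line near its middle, where the projection may show no gap at all. The main step is to find such a \emph{junction cut} among $2^{O(t)}n^{O(1)}$ candidates. Each one removes $k/t$ clusters from the branch, so $t$ of them suffice.

\subsubsection{The Lower Bounds}
Both constructions have one huge cluster, from which gadgets at widely separated scales remove points. In Theorem~\ref{thm:hard}, the points that stay in the huge cluster pass the value of each variable to the constraint gadgets. A constraint gadget has two small clusters, each reading one variable. The second passes its value to the first by handing over some points. The diameter of the first then depends on both values and can encode an arbitrary relation.

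In Theorem~\ref{thm:lower}, each gadget is a long line of clusters. Each boundary along the line contributes one digit, and the huge cluster records all the digits. This yields many different clusterings of equal cost within a small range of scales.

\subsection{Related Work}

\textbf{Polynomial-time Approximation Algorithms.} Charikar and Panigrahy~\cite{CP} gave the first constant ratio for both objectives, using an opening cost per cluster. We use an opening cost only in the analysis. \MSR\ now has a PTAS~\cite{GGYptas}, and Feng et al.~\cite{Feng} achieve deterministic time $n^{O(\log(1/\eps))}$. They also give a polynomial-time $2$-approximation for \MSD.

\medskip\noindent\textbf{Exact Algorithms.} Behsaz and Salavatipour~\cite{BS} solved \MSD\ in time $n^{O(k^2)}$. Banerjee et al.~\cite{BBGH} improved this to $n^{O(k)}$, before the $n^{k+O(1)}$ bound of~\cite{GGY}. The separation of two optimal clusters by one ball, in Lemma~\ref{lem:proj}(c), comes from~\cite{BS}. That only a few large optimal clusters can lie near a given one is used in~\cite{BBGH,Feng}, and Lemma~\ref{lem:container} uses a similar observation.

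\medskip\noindent\textbf{Parameterized Lower Bounds.} Hardness in the parameter $k$ is known for \MSR~\cite{BBGH,Gadekar}, and for sums of diameters raised to a power greater than one~\cite{BBGH}. Geometrically separated scales, which we also use, appear in the \MSR\ reductions of~\cite{Gadekar,Feng}. Several earlier bounds assume the Exponential Time Hypothesis, which is reported in~\cite{Feng} to have been refuted. None of our statements depends on it.

\section{Preliminaries and Notation}\label{sec:prelim}

An \emph{$i$-clustering} of $S\subseteq X$ is a partition of $S$ into at most $i$ feasible sets. Without a constraint, every nonempty set is feasible. Write $D_C=\diam(C)$, and $W(T)=\sum_{C\in T}D_C$ for a family $T$ of sets. Let $\opt$ be the least cost $W$ of a $k$-clustering of $X$. We assume that one exists. We also assume $\opt>0$, since otherwise the singletons form a $k$-clustering, which is easy to test. A \emph{witness pair} of a set is a pair of its points realizing its diameter.

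Put $\lambda=\eps\,\opt/k$, and let $\cP$ be a $k$-clustering of $X$ that minimizes $W(\cP)+\lambda|\cP|$. The algorithm knows neither $\lambda$ nor $\cP$. We call the members of $\cP$ \emph{parts}, and call a union of parts \emph{whole}.

\begin{lemma}\label{lem:merge}
We have $W(\cP)\le(1+\eps)\opt$. Every nonempty $T\subseteq\cP$ satisfies
\[
\diam\Big(\bigcup T\Big)\ge W(T)+\lambda(|T|-1).
\]
\end{lemma}
\begin{proof}
Compare $\cP$ with an optimal clustering for the first claim. For the second, compare it with the clustering obtained by merging $T$, which is feasible by mergeability.
\end{proof}

For each $S\subseteq X$ with $|S|\ge2$, fix a witness pair $(x,y)$ by some efficient rule. Set $L=\diam(S)$ and $f(p)=d(x,p)$.

Suppose $S$ is whole. Each part $C\subseteq S$ has an interval $I_C=[\min_Cf,\max_Cf]$, of length at most $D_C$. The maximal open subintervals of $[0,L]$ that meet no $I_C$ are the \emph{gaps}, and $G$ denotes their total length. A part is \emph{exposed} if its interval has a \emph{private} value, meaning one that lies in no other interval.

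\begin{lemma}\label{lem:proj}
Let $S$ be whole with $\kappa\ge2$ parts, projected from either end of any witness pair.
\begin{enumerate}
\item[(a)] $G\ge\lambda(\kappa-1)>0$ and $L\le G+2\,\opt$.
\item[(b)] A part that is not exposed has diameter at most $G$.
\item[(c)] For distinct parts $B$ and $C$, some $b\in B$ has $d(b,q)>D_B$ for all $q\in C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W\le2\,\opt$ be the total diameter of the parts of $S$. The intervals cover length $L-G$, so Lemma~\ref{lem:merge} gives $L-G\le W\le L-\lambda(\kappa-1)$. This proves~(a). If $C$ is not exposed, the other intervals cover the same set, so $L-G\le W-D_C\le L-D_C$. This proves~(b).

For (c), a witness pair of $B\cup C$ is at distance more than $D_B+D_C$. It therefore consists of some $b\in B$ and some $c\in C$. For $q\in C$ we get $d(b,q)\ge d(b,c)-D_C>D_B$.
\end{proof}

\section{A Faster Approximation Scheme for \MSD}

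Throughout this section, put
\[
h=\lceil k/t\rceil\le 2k/t,\qquad \Lambda=4(t+1)^3 .
\]
A \emph{cut} of $S$ is a partition of $S$ into two nonempty \emph{sides}. It is \emph{safe} if both sides are whole. We define two families of cuts, both computable without knowing $\cP$.

\subsection{Ball Cuts}

Take integers $e\ge1$ and $1\le u<2^e$, and let $R$ be either $uL2^{-e}$ or $L-uL2^{-e}$. The corresponding \emph{ball cut} separates $\{p\in S:f(p)\le R\}$ from the rest of $S$. Its \emph{price} is $u^2\,2^{\lceil e/t\rceil}$. Summing over all choices of $e$, $u$ and $R$ gives
\begin{equation}\label{eq:kraft}
\sum\frac1{\text{price}}\le 2\cdot\frac{\pi^2}{6}\cdot t<4t .
\end{equation}

\begin{lemma}\label{lem:ball}
Every whole set $S$ with $\kappa\ge2$ parts has a safe ball cut with the following property. Take either side, and suppose it has $j$ parts, the largest of diameter $s$. Then the price of the cut is at most
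\[
2^{15}\,j^8\cdot\frac k\kappa\cdot\eps^{-1/t}\cdot\max\{1,s/G\}^2 .
\]
\end{lemma}
\begin{proof}
Suppose there are $q$ gaps. The $i$-th from the left has at least $j_i=\min\{i,q+1-i\}$ parts on each side. Since $\sum_i j_i^{-2}<4$, some gap $i$ has length at least $G/(4j_i^2)$. We cut in this gap, so $j\ge j_i$.

Let $g=L2^{-e}$ be the largest number of this form that is strictly smaller than the length of the gap. Then $e\ge1$ and $g\ge G/(8j^2)$. Let $r$ be the distance from the gap to the nearer end of $[0,L]$, and put $u=\lfloor r/g\rfloor+1$. The value at distance $ug$ from that end lies in the gap, so it defines a safe ball cut.

On the side under consideration, the segment from the gap to the end of $[0,L]$ has length at least $r$. It is covered by gaps and by the $j$ intervals of that side. Hence $r\le js+G$, and
\[
u\le 8j^2(js/G+1)+1\le17j^3\max\{1,s/G\}.
\]
By Lemma~\ref{lem:proj}(a), $L/G\le1+2k/(\eps(\kappa-1))\le5k/(\eps\kappa)$. Thus $2^e=L/g\le40j^2k/(\eps\kappa)$, and so $2^{\lceil e/t\rceil}\le80j^2(k/\kappa)\eps^{-1/t}$. Finally, $17^2\cdot80<2^{15}$.
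\end{proof}

\subsection{Junction Cuts}

We first list sets that approximate a single part. Choose $p_1,p_2,b_1,b_2\in S$ and a distance $D$ between two points of $S$, possibly zero. Start with
\[
V=\{p\in S:\ f(p_1)\le f(p)\le f(p_2),\ d(p,b_1)\le D,\ d(p,b_2)\le D\}.
\]
Then perform the following step at most $t+2$ times, and only while $\diam(V)>D$: choose one end of the fixed witness pair of $V$, and delete all points at distance less than $(\diam(V)-D)/2$ from it. Any nonempty set obtained in this way is a \emph{container}. There are $O(2^tn^6)$ containers.

\begin{lemma}\label{lem:container}
Let $S$ be whole with at least two parts. Let $B$ be a part of $S$ whose interval meets at most $t+2$ other intervals. Then some container $V\supseteq B$ has $\diam(V)\le D_B+2G$.
\end{lemma}
\begin{proof}
Take $D=D_B$, and take $p_1,p_2$ with $I_B=[f(p_1),f(p_2)]$. Among the other parts whose intervals meet $I_B$, let $C_1$ reach farthest left and $C_2$ farthest right. Choose $b_1,b_2\in B$ by Lemma~\ref{lem:proj}(c) so that the initial $V$ misses $C_1$ and $C_2$. If no such parts exist, take any $b_1,b_2\in B$.

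The initial $V$ contains $B$. Any other part meeting it has its interval inside $I_{C_1}\cup I_B\cup I_{C_2}$. Such a part is not exposed, so it has diameter at most $G$.

Suppose $\diam(V)>D+2G$, and put $\varrho=(\diam(V)-D)/2>G$. The part $B$ cannot have points at distance less than $\varrho$ from both ends of the witness pair, since that would give $\diam(V)<D+2\varrho$. So we can choose an end whose deletion step leaves $B$ intact. This end belongs to another part, of diameter at most $G<\varrho$, and the step removes that part completely. Hence the process stops within $t+2$ steps.
\end{proof}

Given containers $V,V'$, a point $a\in S$, and reals $\mu<\mu'$, $\theta$ and $R$, define $S_1\subseteq S$ as follows. A point $p$ with $f(p)\le\mu$ is in $S_1$, and a point with $f(p)\ge\mu'$ is not. A point with $\mu<f(p)<\mu'$ is in $S_1$ exactly when
\begin{equation}\label{eq:rule}
d(p,V')>\theta\qquad\text{or}\qquad\big(d(p,V)\le\theta\ \text{ and }\ d(a,p)\le R\big).
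\end{equation}
If both sides are nonempty, $(S_1,S\setminus S_1)$ is a \emph{junction cut}. Each real parameter matters only through its position among $O(n)$ values. So there are at most $M=4^tn^{O(1)}$ junction cuts, and they can be listed in time $4^tn^{O(1)}$.

For the rest of this subsection, $S$ is whole with at least two parts. Fix a private value $\mu_C$ for each exposed part $C$, and order the exposed parts by these values. Let $A$ precede $B$. The interval of any other part contains neither $\mu_A$ nor $\mu_B$. That part therefore lies \emph{left of $A$}, \emph{between $A$ and $B$}, or \emph{right of $B$}, according to which of $[0,\mu_A)$, $(\mu_A,\mu_B)$ and $(\mu_B,L]$ contains its interval. Let $\omega(A,B)$ be the total diameter of the parts between them. Call the pair \emph{clean} if
\[
\min\{D_A,D_B\}>4\big(\omega(A,B)+G\big).
\]

\begin{lemma}\label{lem:junction}
Let $(A,B)$ be clean, and suppose each of $I_A$ and $I_B$ meets at most $t+2$ other intervals. Then some safe junction cut has $A$ and all parts left of it on one side, and $B$ and all parts right of it on the other.
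\end{lemma}
\begin{proof}
Write $\omega=\omega(A,B)$. Take $\mu=\mu_A$ and $\mu'=\mu_B$. Let $V\supseteq A$ and $V'\supseteq B$ be the containers from Lemma~\ref{lem:container}.

The test $d(p,V)\le\theta$ splits a part $Z$ only for $\theta$ in a half-open interval of length at most $D_Z$. The same holds for $V'$. Over all parts between $A$ and $B$, these half-open intervals have total length at most $2\omega$, so they do not cover $[0,2\omega]$. Choose $\theta\in[0,2\omega]$ outside all of them.

Let $T$ consist of $A$, $B$, and those parts between them that are within distance $\theta$ of both $V$ and $V'$. Let $z,z'$ be points of the latter parts, and let $p\in A$ and $q\in B$. Then
\[
d(z,p)\le\theta+D_A+2G,\qquad d(z,q)\le\theta+D_B+2G,\qquad d(z,z')\le2\theta+D_A+2G .
\]
Since the pair is clean, all three bounds are smaller than $D_A+D_B$. But $\diam(\bigcup T)>D_A+D_B$ by Lemma~\ref{lem:merge}. So a witness pair of $\bigcup T$ consists of some $a\in A$ and some $b\in B$. Apply Lemma~\ref{lem:proj}(a) to $\bigcup T$, projected from $a$. It gives $R\in(0,d(a,b))$ such that the test $d(a,p)\le R$ splits no part of $T$. All of $A$ passes this test and all of $B$ fails it.

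Now consider the resulting set $S_1$. Points of $A$ have $f<\mu'$ and satisfy the second condition in~\eqref{eq:rule}, so $A\subseteq S_1$. Points of $B$ have $f>\mu$ and satisfy neither condition, so $B\cap S_1=\emptyset$. Parts left of $A$ or right of $B$ are placed correctly by $f$ alone. On a part between $A$ and $B$, both $\theta$-tests are constant. The $R$-test matters only if the part is in $T$, and then it is constant too. So the cut is safe.
\end{proof}

Clean pairs exist because, without them, the total diameter between two large parts is small.

\begin{lemma}\label{lem:clean}
Let $A$ precede $B$, both exposed. Suppose $j$ parts lie between them, each of diameter at most $\min\{D_A,D_B\}$. If there is no clean pair among $A$, $B$ and these parts, then $\omega(A,B)+G\le(j+1)^3G$.
\end{lemma}
\begin{proof}
We use induction on $j$. If all $j$ parts have diameter at most $G$, the claim is immediate. Otherwise the largest of them, $Z$, is exposed. It splits the others into two groups, of sizes $j_1\le j_2$ and total diameters $\omega_1,\omega_2$. The induction hypothesis applies to both $(A,Z)$ and $(Z,B)$. The pair that encloses the first group is not clean, so $D_Z\le4(\omega_1+G)$. Therefore
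\[
\omega(A,B)+G\le5(\omega_1+G)+(\omega_2+G)\le\big(5(j_1+1)^3+(j_2+1)^3\big)G\le(j_1+j_2+2)^3G .
\]
Since $j_1+j_2+2=j+1$, the claim follows.
\end{proof}

Call $S$ \emph{long} if more than $5h$ of its parts have diameter greater than $\Lambda G$.

\begin{lemma}\label{lem:long}
A long set has a safe junction cut with at least $h$ parts on each side.
\end{lemma}
\begin{proof}
Parts of diameter greater than $\Lambda G$ are exposed. Let $F_0,\dots,F_{5h}$ be the first $5h+1$ of them. Consider the $h$ pairs $(F_l,F_{l+3})$ for $l=h,h+3,\dots,4h-3$. No part lies between the members of two different pairs. So one pair $(F_l,F_{l+3})$ has at most $k/h\le t$ parts between its members.

There is a clean pair $(A,B)$ among $F_{l+1}$, $F_{l+2}$ and the parts between them. Indeed, otherwise Lemma~\ref{lem:clean} gives $4(\omega(F_{l+1},F_{l+2})+G)\le\Lambda G$, which makes $(F_{l+1},F_{l+2})$ itself clean.

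The intervals $I_A$ and $I_B$ lie strictly between $\mu_{F_l}$ and $\mu_{F_{l+3}}$, so each meets at most $t+2$ others. Lemma~\ref{lem:junction} now gives a safe cut with $F_0,\dots,F_h$ on one side and $F_{4h},\dots,F_{5h}$ on the other.
\end{proof}

\subsection{The Recursive Algorithm}

The procedure $\mathtt{Solve}(S,\ell,Q,q)$ has a depth limit $\ell$, a price budget $Q\ge1$, and an allowance of $q$ junction cuts. It returns $\cC_1,\dots,\cC_k$, where $\cC_i$ is either an $i$-clustering of $S$ or null, of infinite cost.

\begin{enumerate}
\item Set every $\cC_i$ to $\{S\}$ if $S$ is feasible, and to null otherwise. If $\ell=0$ or $|S|=1$, return.
\item For each ball cut of price $P\le Q$, recurse on both sides with parameters $(\ell-1,Q/P,q)$.
\item If $q>0$, then for each junction cut, recurse on both sides with parameters $(\ell-1,Q,q-1)$.
\item For each cut tried, let $(\cC'_i)$ and $(\cC''_j)$ be the outputs for its two sides. For all $i,j$ with $i+j\le k$, replace $\cC_{i+j}$ by $\cC'_i\cup\cC''_j$ if that is cheaper.
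\end{enumerate}
We output the cheapest clustering returned by $\mathtt{Solve}(X,k-1,Q_0,t)$, where
\[
Q_0=2^{30k}\Lambda^{2k}(2/\eps)^{11h}=t^{O(k)}(1/\eps)^{O(k/t)} .
\]

\subsection{Analysis}

Define a binary tree of whole sets, with root $X$ and with the parts as its leaves. A long set is split by Lemma~\ref{lem:long}. Any other set with at least two parts is split by Lemma~\ref{lem:ball}. The tree has depth at most $k-1$.

\begin{lemma}\label{lem:budget}
Every root-to-leaf path has at most $t$ junction cuts, and the product of the prices of its ball cuts is at most $Q_0$.
\end{lemma}
\begin{proof}
Each junction cut leaves at least $h$ parts off the path, so there are at most $k/h\le t$ of them.

Let $S_1\supset S_2\supset\cdots$ be the sets on the path that are split by ball cuts. Suppose $S_i$ has $\kappa_i$ parts and total gap $G_i$. Let $S'_i$ be the side of its cut that the path does not enter. Suppose $S_i'$ has $j_i$ parts, the largest of diameter $s_i$. The sets $S'_i$ are disjoint and the numbers $\kappa_i$ are distinct, so
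\[
\prod_i j_i\le2^k,\qquad\prod_i\frac k{\kappa_i}\le\frac{k^k}{k!}\le3^k .
\]

Let $E_i$ be the possibly empty interval $(\Lambda G_i,s_i]$. Then
\[
\ln\max\{1,s_i/G_i\}\le\ln\Lambda+\int_{E_i}\frac{\mathrm d\sigma}\sigma .
\]
No value $\sigma$ lies in more than $5h$ of the intervals $E_i$. Otherwise, let $i$ be the first index with $\sigma\in E_i$. For each $i'$ with $\sigma\in E_{i'}$, the set $S'_{i'}\subseteq S_i$ contains a part of diameter at least $\sigma>\Lambda G_i$. Then $S_i$ would be long, and would not have been split by a ball cut.

Since $s_i\le2\,\opt$, the range $\sigma\ge\eps\,\opt$ contributes at most $5h\ln(2/\eps)$ to all the integrals together. Since $G_i\ge\eps\,\opt\cdot\kappa_i/(2k)$, the range below it contributes at most $\ln(2k/\kappa_i)$ to the $i$-th integral. Hence
\[
\prod_i\max\{1,s_i/G_i\}\le(6\Lambda)^k(2/\eps)^{5h}.
\]
By Lemma~\ref{lem:ball}, the product of the prices is at most
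\[
(2^{23}\cdot3)^k\,\eps^{-k/t}\,(6\Lambda)^{2k}(2/\eps)^{10h}\le Q_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By Lemma~\ref{lem:budget}, every node of the tree occurs as a call. By induction from the leaves, the call at a node with $\kappa$ parts returns a $\cC_\kappa$ that costs no more than those parts. So the output costs at most $W(\cP)\le(1+\eps)\opt$.

We claim that a call with parameters $(\ell,Q,q)$ generates at most $(11t)^\ell QM^q$ calls, counting itself. This is clear for $\ell=0$. For $\ell>0$, induction and~\eqref{eq:kraft} bound the number by
\[
1+(2\cdot4t+2)(11t)^{\ell-1}QM^q\le(11t)^\ell QM^q .
\]
Each call spends time $4^tn^{O(1)}$ listing junction cuts, and time $\poly(n,\log Q_0)$ for each child. Substituting $\ell=k-1$, $Q=Q_0$ and $q=t$ gives the stated bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
The case $k=1$ is trivial. For (b), take $t=\lceil\sqrt k\rceil$. For (a), take $t$ to be a sufficiently large constant. If $k<t$, instead try all thresholds of $f$ recursively to depth $k-1$. This takes time $n^{O(k)}=n^{O(1)}$, and one of the thresholds is safe at each step by Lemma~\ref{lem:proj}(a).
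\end{proof}

\section{Hardness of Exact \MSD}

We reduce from binary constraint satisfaction. There are variables $1,\dots,\nu$ with domain $[N]$, where $N\ge2$, and $m$ constraints. Each constraint is a subset of $[N]^2$ imposed on an ordered pair of distinct variables. This problem contains \textsc{Clique}, so it is W[1]-hard parameterized by $\nu+m$~\cite{DF}. Put $k=2\nu+2m+1$.

\subsection{The Construction}

We define a symmetric positive function $d$ on pairs of \emph{sites}, including pairs $(p,p)$. The \MSD\ instance has $k+1$ copies of each site. Two distinct points that are copies of $p$ and $q$ are at distance $d(p,q)$.

The sites are divided into \emph{regions}. One region is a single site $o$, with $d(o,o)=D$. Sites in different regions have
\[
d(p,q)=D+\xi(p,q),
\]
where the \emph{excess} $\xi(p,q)$ is zero unless specified below. For a nonempty subset $U$ of the region of $p$, let $\dist(p,U)$ be $0$ if $p\in U$, and $\min_{q\in U}d(p,q)$ otherwise.

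There is one gadget for each variable and one for each constraint. Number them $1,\dots,\nu+m$, with the variables first. Put $K=10N$ and
\[
\eta_g=K^{3(\nu+m+1-g)},\qquad\tau_g=K\eta_g,\qquad\delta_g=K\tau_g,\qquad D=\eta_0 .
\]
We omit the subscript when discussing a single gadget.

\paragraph{Variable gadgets.}
For variable $i$, let $\gamma$ be the sum of $\delta_g$ over the constraints whose first variable is $i$, plus the sum of $\eta_g$ over those whose second variable is $i$. Then $\gamma\le2\delta_{\nu+1}\le\eta_i$. The gadget has two regions, $Y=\{y_1,\dots,y_{N+1}\}$ and $Z=\{w_1,\dots,w_{N+1}\}$, with
\[
d(y_j,y_l)=\delta-\tau\min\{j,l\},\qquad d(w_j,w_l)=\delta+(\tau-\gamma)\max\{j,l\}.
\]
For $z\in[N]$ put $Y_z=\{y_j:j\le z\}$ and $Z_z=\{w_j:j>z\}$. For $p\in Y\cup\{o\}$ and $q\in Z\cup\{o\}$, set
\[
\xi(p,q)=\min_{z\in[N]}\big(\dist(p,Y_z)+\dist(q,Z_z)\big),
\]
with the convention $\dist(o,\cdot)=0$. The \emph{intended cost} of value $z$ is
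\[
H(z)=2\delta-\tau-\gamma z .
\]

\paragraph{Constraint gadgets.}
Let $F(a,b)=1$ if $(a,b)\in[N]^2$ violates the constraint, and $F(a,b)=0$ otherwise, including when $b\in\{0,N+1\}$. The gadget has one region, with sites $e_1,\dots,e_N$ and $u_1,\dots,u_{N+1}$ and $v_1,\dots,v_{N+1}$. Put $\theta=\delta-\tau(N+1)$, so that $\theta\ge\delta/2$. Writing $[\cdot]$ for the indicator of a condition, define
\begin{align*}
d(e_a,e_{a'})&=\delta\max\{a,a'\}, & d(e_a,v_j)&=\delta a+(\tau+\eta)j+F(a,j),\\
d(e_a,u_l)&=\delta(a+1), & d(v_j,u_l)&=\delta-\tau j+\tau\,[l\ge j],\\
d(u_l,u_{l'})&=\theta, & d(v_j,v_{j'})&=\theta .
\end{align*}
Write $y_a$ and $y'_b$ for the sites in the $Y$-regions of the first and second variable. For $a,b\in[N]$ and $p$ in the gadget, set
\begin{align*}
\xi(y_a,p)&=\dist\big(p,\ \{u_1,\dots,u_{N+1}\}\cup\{e_j:j>a\}\big),\\
\xi(y'_b,p)&=\dist\big(p,\ \{e_1,\dots,e_N\}\cup\{u_l:l>b\}\big).
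\end{align*}
The intended cost of values $(a,b)$ is
\[
H(a,b)=\delta(a+1)-\tau+\eta b+F(a,b)\ \le\ \delta(a+1)-\eta .
\]

\paragraph{The target.}
An assignment gives each gadget $g$ an intended cost $H_g$. By the choice of $\gamma$, the terms linear in the values cancel. Hence
\begin{equation}\label{eq:target}
D+\sum_gH_g=\Theta+(\text{number of violated constraints}),
\end{equation}
where the \emph{target} $\Theta$ does not depend on the assignment. Also $0<H_g\le(N+1)\delta_g$ and $\delta_g=\eta_{g-1}/K$, which gives
\begin{equation}\label{eq:scales}
\sum_{g'>g}H_{g'}<\eta_g-1\qquad(0\le g\le\nu+m).
\end{equation}
In particular $\Theta<2D$.

\begin{lemma}
The construction defines a metric.
\end{lemma}
\begin{proof}
We have $d(p,p)\le d(p,q)$ for all sites. So it suffices to check triangles of three distinct sites.

In a variable region, $d(p,q)=\max\{d(p,p),d(q,q)\}$, which satisfies the triangle inequality. The same formula holds among the $e$-sites of a constraint region. Among its $u$- and $v$-sites, all distances lie in $[\theta,\delta]$, and $\delta\le2\theta$.

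For a $u$- or $v$-site $p$, write $d(e_a,p)=\delta a+\phi_a(p)$. Then $\phi_a(u_l)=\delta$ and $\tau j\le\phi_a(v_j)\le\theta$. In a triangle $e_a,e_{a'},p$ with $a<a'$, the longest side is
\[
d(e_{a'},p)\le\delta a'+\delta\le d(e_{a'},e_a)+d(e_a,p).
\]
In a triangle $e_a,p,p'$, the side $pp'$ is shortest, so we need $|\phi_a(p)-\phi_a(p')|\le d(p,p')$. The left side is $0$ for two $u$-sites and at most $\theta$ for two $v$-sites. For $u_l$ and $v_j$ it is at most $\delta-\tau j\le d(v_j,u_l)$.

All excesses, and all distances within a region, are at most $D$. This settles triangles on three regions. It remains to show $|\xi(p,q)-\xi(p',q)|\le d(p,p')$ when $p,p'$ share a region and $q$ lies outside it. Distance to a set is $1$-Lipschitz, and so is a minimum of such functions shifted by constants. This covers every nonzero case except $p,p'\in Y$ with $q$ in a constraint gadget. There both excesses lie in $[0,(N+1)\delta_{\nu+1}]$, and $(N+1)\delta_{\nu+1}\le\eta_\nu\le d(p,p')$.
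\end{proof}

\subsection{Analysis}

The \emph{width} of a set of sites is the maximum of $d(p,q)$ over its members, allowing $p=q$. It equals the diameter of the set of all their copies.

\begin{lemma}\label{lem:complete}
If some assignment satisfies all constraints, then $\opt\le\Theta$.
\end{lemma}
\begin{proof}
We partition the sites into $k$ classes and keep the copies of each site together.

For a variable with value $z$, use the classes $Y\setminus Y_z$ and $Z\setminus Z_z$. Their widths are $\delta-\tau(z+1)$ and $\delta+(\tau-\gamma)z$, which sum to $H(z)$.

For a constraint with values $(a,b)$, use the classes
\[
\{e_1,\dots,e_a,v_1,\dots,v_b\}\quad\text{and}\quad\{u_1,\dots,u_b,v_{b+1},\dots,v_{N+1}\}.
\]
Their widths are $\delta a+(\tau+\eta)b+F(a,b)$ and $\delta-\tau(b+1)$, which sum to $H(a,b)$.

The last class contains $o$, the sets $Y_z$ and $Z_z$ of each variable, and the sites $e_j$ with $j>a$ and $u_l$ with $l>b$ of each constraint. By the definition of $\xi$, all excesses within it vanish, so it has width $D$. Now apply~\eqref{eq:target}.
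\end{proof}

Conversely, suppose a $k$-clustering costs at most $\Theta$. Assign each site to a cluster containing at least two of its $k+1$ copies. This partitions the sites into classes of total width at most $\Theta<2D$. The class $B$ containing $o$ has width $D+h$ for some $h\ge0$, and every excess within $B$ is at most $h$. Each other class has width less than $D$, so it lies in one region. Let $c_g$ be the total width of the other classes in gadget $g$. Then
\begin{equation}\label{eq:total}
D+h+\sum_gc_g\le\Theta .
\end{equation}

\begin{lemma}\label{lem:var}
For each variable gadget there is a $z\in[N]$ such that either (i) $y_z\in B$ and $c\ge H(z)$, or (ii) $h+c\ge H(z)+\eta-1$.
\end{lemma}
\begin{proof}
Put $y_0=w_{N+2}=o$. Let $a$ be largest with $y_a\in B$, and let $b$ be smallest with $w_{b+1}\in B$. Let $z$ attain the minimum in the definition of $\xi(y_a,w_{b+1})$. Write $c=c_Y+c_Z$ according to the two regions. Then
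\[
h+c\ge\big(c_Y+\dist(y_a,Y_z)\big)+\big(c_Z+\dist(w_{b+1},Z_z)\big).
\]
If $a\le z$, then $y_{a+1}\notin B$ gives $c_Y\ge\delta-\tau(a+1)$. If $a>z$, then $\dist(y_a,Y_z)=\delta-\tau z$. So the first bracket is at least $\delta-\tau(z+1)+\tau\,[a\ne z]$.

If $b\ge z$, then $w_b\notin B$ gives $c_Z\ge\delta+(\tau-\gamma)b$. If $b<z$, then $\dist(w_{b+1},Z_z)=\delta+(\tau-\gamma)(z+1)$. So the second bracket is at least $\delta+(\tau-\gamma)z+(\tau-\gamma)[b\ne z]$.

If $a=b=z$, the bounds on $c_Y$ and $c_Z$ give (i). Otherwise $\tau-\gamma\ge\eta$ gives (ii).
\end{proof}

\begin{lemma}\label{lem:con}
Consider a constraint gadget, and suppose $y_a,y'_b\in B$ with $a,b\in[N]$. Then either (i) $c\ge H(a,b)$, or (ii) $h+c\ge H(a,b)+\eta-1$.
\end{lemma}
\begin{proof}
Note that $h+c\ge\delta(a+1)$ implies (ii). The definitions give
\[
\xi(y_a,e_a)=\delta(a+1),\qquad\xi(y'_b,u_b)=\theta,\qquad\xi(y'_b,v_j)=\delta-\tau j+\tau\,[j\le b+1].
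\]
If $e_a\in B$, then $h\ge\delta(a+1)$. So let $A\ne B$ be the class of $e_a$. If $u_b\in A$, then $c\ge\delta(a+1)$. Assume therefore that $u_b\notin A$. Then either $u_b\in B$ and $h\ge\theta$, or $u_b$ lies in a further class of width at least $\theta$. If $v_{N+1}\in A$, it follows that
\[
h+c\ge\delta a+\tau(N+1)+\theta=\delta(a+1).
\]

Otherwise let $j$ be least with $v_j\notin A$. The width of $A$ is at least $\delta a+(\tau+\eta)(j-1)+F(a,j-1)$. For $j=1$ this is the bound $d(e_a,e_a)=\delta a$. Adding $\delta-\tau j$ to this quantity gives
\[
X_j=\delta(a+1)-\tau+\eta(j-1)+F(a,j-1).
\]
Observe that $X_{b+1}=H(a,b)$, that $X_j\ge H(a,b)+\eta-1$ for $j>b+1$, and that $X_j+\tau\ge\delta(a+1)$ for all $j$. Three cases remain.
\begin{itemize}
\item If $v_j\in B$, then $h+c\ge X_j+\tau\,[j\le b+1]$, which gives (ii).
\item If $v_j$ and $u_b$ share a class other than $B$, then $c\ge X_j+\tau\,[j\le b]$, which gives (i).
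\item If $v_j\notin B$ and $u_b$ is not in its class, then $h+c\ge\delta a+2\theta\ge\delta(a+1)$, which gives (ii).\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The size bounds are immediate, and Lemma~\ref{lem:complete} gives one direction. For the other, take a clustering of cost at most $\Theta$, and give each variable the value supplied by Lemma~\ref{lem:var}.

Suppose alternative (i) fails for some gadget, and let $g$ be the first such gadget. If $g$ is a constraint gadget, then (i) holds for all variables, so Lemma~\ref{lem:con} applies. In either case (ii) holds for $g$. By~\eqref{eq:scales} and~\eqref{eq:target},
\[
D+h+\sum_{g'}c_{g'}\ \ge\ D+\sum_{g'\le g}H_{g'}+\eta_g-1\ >\ D+\sum_{g'}H_{g'}\ \ge\ \Theta .
\]
This contradicts~\eqref{eq:total}. Hence $c_g\ge H_g$ for every $g$. Comparing~\eqref{eq:total} with~\eqref{eq:target} shows that no constraint is violated.
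\end{proof}

\section{A Matching Lower Bound under Mergeable Constraints}

Fix integers $t,m\ge1$ and $\rho\ge2$. We build a metric with $\rho^{tm}$ partitions of equal cost, each into $2tm+1$ clusters. The constraint will hide one of them.

\subsection{The Construction}

There are $t$ \emph{levels}. Put $\eta_r=(10\rho m)^{t-r}$ for $0\le r\le t$. Strings over $[\rho]$ are compared lexicographically. We write $\last(v)$ for the last symbol of $v$, taken to be $0$ for the empty string.

Level $r\in[t]$ consists of \emph{junctions} $J_0,\dots,J_{2m+1}$. Junction $J_i$ has \emph{depth} $\ell(i)=\min\{i,2m+1-i\}$. Its points are the pairs $(v,\sigma)$ with $v\in[\rho]^{\ell(i)}$ and $\sigma\in\{-,+\}$, except that $J_0$ has only its $+$ point and $J_{2m+1}$ only its $-$ point. Order each junction by $\last(v)$, then by $v$, then by $\sigma$, with $-$ before $+$. For $(v,\sigma)\in J_i$ in level $r$, define
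\[
\pi_r(v,\sigma)=\eta_r\last(v)+
\begin{cases}
-\eta_0-2\rho(m-i)\eta_r&\text{if }i\le m,\\
\phantom{-}\eta_0+2\rho(i-m-1)\eta_r&\text{if }i>m.
\end{cases}
\]
On the other levels, $\pi_r=0$.

\paragraph{Candidate partitions.}
A string $z\in[\rho]^m$ cuts each junction $J_i$ of a level between its two \emph{tips} $(z_{\le\ell(i)},-)$ and $(z_{\le\ell(i)},+)$. For $0\le i\le2m$, let $C_i(z)$ consist of the points of $J_i$ from the $+$ tip onward, and the points of $J_{i+1}$ up to the $-$ tip. Its \emph{length} is the difference of $\pi_r$ between these two tips. The length of $C_m(z)$ is $2\eta_0$, and the other lengths in level $r$ sum to $4\rho m\eta_r$.

For $\mathbf z=(z^1,\dots,z^t)$, let the \emph{big atom} $B(\mathbf z)$ be the union over all levels $r$ of $C_m(z^r)$. Its length is defined to be $2\eta_0$. The sets $C_i(z^r)$ with $i\ne m$ are \emph{small atoms}. These $2tm+1$ atoms form the \emph{candidate} $\mathbf z$, which is a partition of all the points. For every $0\le r\le t$,
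\begin{equation}\label{eq:tail}
\sum_{r'>r}4\rho m\,\eta_{r'}<\eta_r/2 .
\end{equation}
All candidates have the same total length $\Theta<3\eta_0$, and distinct candidates have distinct big atoms.

\paragraph{The metric.}
Take a level $r$, an index $g\in[2m]$ of depth $l=\ell(g)$, and a string $u\in[\rho]^{l-1}$. Define a $0/1$ function $\psi=\psi_{r,g,u}$, equal to zero outside level $r$, as follows. If $\ell(i)<l-1$, then $\psi$ is $1$ on $J_i$ when $i\le m$, and $0$ when $i>m$. If $\ell(i)\ge l-1$, then for $(v,\sigma)\in J_i$,
\[
\psi(v,\sigma)=
\begin{cases}
1&\text{if }v_{<l}>u,\\
0&\text{if }v_{<l}<u,\\
[\,i>g,\ \text{or}\ i=g\text{ and }\sigma=+\,]&\text{if }v_{<l}=u .
\end{cases}
\]
The \emph{coordinates} are all the functions $\pi_r$ and $\pi_r+\eta_r\psi_{r,g,u}$. The distance between distinct points is their largest difference in any coordinate, or $1$ if that is larger. This is an integer-valued metric on at most $t(4m\rho^m+2)$ points.

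\subsection{Analysis}

\begin{lemma}\label{lem:atoms}
The diameter of every atom equals its length.
\end{lemma}
\begin{proof}
The coordinate $\pi_r$ gives the lower bound, and has no larger spread on the atom. Coordinates of other levels are constant on a small atom. It remains to bound the spread of $\pi_r+\eta_r\psi$ on $C_i(z)$, or on a big atom whose portion in level $r$ is $C_m(z)$.

Call a point of the atom \emph{leftmost} or \emph{rightmost} if it minimizes or maximizes $\pi_r$. Every other point is at least $\eta_r$ from both extremes. So it suffices to show that $\psi=1$ on all leftmost points or $\psi=0$ on all rightmost points.

If $J_i$ or $J_{i+1}$ has depth less than $l-1$, this holds by definition. Otherwise, the order of the junctions gives $v_{<l}\ge z_{<l}$ for leftmost points and $v_{<l}\le z_{<l}$ for rightmost points. This settles the cases $z_{<l}>u$ and $z_{<l}<u$.

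Let $z_{<l}=u$. If $i\ge g$, then $\psi=1$ on the leftmost points. Here, when $i=g$, a leftmost point with $v_{<l}=u$ has $v=z_{\le l}$, so it is the $+$ tip. Symmetrically, if $i+1\le g$, then $\psi=0$ on the rightmost points.
\end{proof}

\begin{lemma}\label{lem:strict}
Let $T$ be a set of at least two atoms of one candidate. Then $\diam(\bigcup T)\ge W(T)$. If $T$ contains the big atom, then $\diam(\bigcup T)\ge W(T)+1$.
\end{lemma}
\begin{proof}
Suppose first that all atoms of $T$ are small. If they lie in one level $r$, their ranges under $\pi_r$ have disjoint interiors, and the claim follows. Points of different levels are at distance at least $\eta_0/2$, which exceeds $W(T)$ by~\eqref{eq:tail}.

Now suppose $T$ contains the big atom. Let $r$ be the first level with a small atom in $T$, and let $z$ be the candidate's string for that level. Let $i\le m\le j$ be the least and greatest indices of atoms of $T$ in level $r$, giving the big atom index $m$. Then $i<j$. Let $g$ be whichever of $i+1$ and $j$ has smaller depth, and put $l=\ell(g)$ and $u=z_{<l}$.

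Both $J_i$ and $J_{j+1}$ have depth at least $l-1$, and $i<g<j+1$. So $\psi_{r,g,u}$ is $0$ at the $+$ tip of $J_i$ and $1$ at the $-$ tip of $J_{j+1}$. The distance between these two points of $\bigcup T$ is therefore at least $\eta_r$ plus the total length of $C_i(z),\dots,C_j(z)$. By~\eqref{eq:tail}, the small atoms of later levels have total length less than $\eta_r$. All these quantities are integers, so the claim follows.
\end{proof}

For each $\mathbf z$, let $\cF_{\mathbf z}$ consist of all nonempty unions of pairwise disjoint atoms, taken from any candidates, except the big atoms other than $B(\mathbf z)$.

\begin{lemma}\label{lem:hidden}
The constraint $\cF_{\mathbf z}$ is mergeable. Under it, candidate $\mathbf z$ is feasible and costs $\Theta$. Every feasible partition that does not have $B(\mathbf z)$ as a cluster costs at least $\Theta+1$.
\end{lemma}
\begin{proof}
A big atom contains no small atom, and any two big atoms intersect. So a union of two disjoint feasible sets is never a big atom, and the constraint is mergeable. The second claim follows from Lemma~\ref{lem:atoms}.

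Every feasible partition is a coarsening of a partition into atoms. We check that the latter is a candidate. In each level, the last point of $J_i$ belongs to every atom of index $i$ and to no atom of another index. So exactly one atom of each index is used. Neighboring atoms must cut their common junction at the same place. Working outward from the big atom $B(\mathbf z')$ that is used, we find that all the atoms belong to candidate $\mathbf z'$.

If $B(\mathbf z')$ is a cluster by itself, feasibility forces $\mathbf z'=\mathbf z$. Otherwise Lemma~\ref{lem:strict} shows that the cost is at least $\Theta+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose $k>2(2\alpha+1)(2\beta+1)$. Put $m=\lfloor2\alpha\rfloor+1$ and $t=\lfloor2\beta\rfloor+1$. Then $k\ge2tm+1$ and $t\alpha+m\beta<tm$.

Use the construction with $\eps=1/(3\eta_0)$, and let $\rho\to\infty$. Then $1/\eps=O(\rho^t)$ and $n=O(\rho^m)$. So the algorithm makes at most $q=O(\rho^{t\alpha+m\beta})=o(\rho^{tm})$ tests. Since $(1+\eps)\Theta<\Theta+1$, Lemma~\ref{lem:hidden} shows that a correct output under $\cF_{\mathbf z}$ has $B(\mathbf z)$ as a cluster.

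Choose $\mathbf z$ uniformly at random and fix the algorithm's random bits. The answer to a test does not depend on $\mathbf z$ unless the tested set is a big atom. For a big atom, it is positive only on $B(\mathbf z)$. Consider the run in which every big atom is answered negatively. It tests at most $q$ big atoms and outputs at most one. The algorithm can succeed only if $B(\mathbf z)$ is one of these. Its success probability is therefore at most $(q+1)/\rho^{tm}=o(1)$, a contradiction.
\end{proof}

\section{Concluding Remarks}

Exact \MSD\ is W[1]-hard, yet a $(1+\eps)$-approximation needs far less than a $(1/\eps)^k$ dependence on the accuracy. Under mergeable constraints given by feasibility tests, the best possible product of the exponents of $1/\eps$ and $n$ is $\Theta(k)$.

The main question we leave open is whether unconstrained \MSD\ has a scheme running in time $g(k)(n/\eps)^{O(1)}$. Theorem~\ref{thm:hard} does not exclude this, because its distances are as large as $N^{\Theta(k)}$. Theorem~\ref{thm:lower} shows that such a scheme could not extend to arbitrary mergeable constraints given by feasibility tests. We also do not know whether the factor $t^{O(k)}$ in Theorem~\ref{thm:alg} can be lowered to $2^{O(k)}$ for all $t$.

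\end{document}
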